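\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{{\cal L}}
\newcommand{\cW}{{\cal W}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bbr}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\tR}{\widetilde R}
\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\vfill

\begin{center}
{\large\bf Holographic conformal anomaly and its decomposition for
AdS$_{d+1}$/CFT$_d$ correspondence in all even dimensions}

\vfill

{\bf ABSTRACT}
\end{center}

The holographic conformal anomaly is obtained in closed form for every even
dimension and an arbitrary boundary metric. It is written as the sum of the Euler
density, explicit Weyl invariants and the variation of an explicit local
counterterm. For Einstein gravity $d/2-1$ invariants suffice, and all their
coefficients are found. The underlying identity holds off shell. It therefore
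covers higher-derivative gravity at finite coupling, and it proves the conjectured
decomposition of the extrinsic $Q$-curvature for submanifolds of any even dimension
and any codimension. The cases $d=8$, $d=10$ and de Sitter space serve as examples.

\vfill

\newpage

The conformal anomaly is one of the few quantities of a strongly coupled CFT that
the AdS/CFT correspondence determines on an arbitrary curved background. It can be
read off from the logarithmic divergence of the bulk action \cite{HS,G} or from the
Hamilton-Jacobi equation \cite{HJ}. For a comparison with field theory it has to be
split, following Deser and Schwimmer \cite{DS}, into the Euler density (type A),
pointwise Weyl invariants (type B) and a term removable by a local counterterm.
The coefficients of the first two parts are the central charges. Alexakis
\cite{Al} proved that such a splitting exists up to a total derivative, but his
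theorem supplies no closed formula for the type B part.

After the results for $d=2,4,6$ \cite{HS}, the calculation was carried to $d=8$ by
Nojiri, Odintsov and Ogushi \cite{NOO}, who found a long unsplit sum of curvature
terms. Much more is now known. The anomaly of Einstein gravity equals a multiple of
Branson's $Q$-curvature up to a total derivative \cite{GZ,FGQ}. There are explicit
eight-dimensional expressions \cite{GP} and structural formulae for all $d$
\cite{GJ}, which do not separate the two types. The separation in $d=8$ was
achieved by Chen and L\"u \cite{CL}, for general higher-curvature gravity, by
enumerating all invariants (see also \cite{BR}, and \cite{MBD} for $d=4,6$).
For general $d$ one knows the type A coefficient \cite{ISTY}, the term quadratic in
the Weyl tensor \cite{ABDN}, and the part of the anomaly accessible through
Kounterterms \cite{ABMO}. The work closest to ours is by Case, Khaitan, Lin,
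Tyrrell and Yuan \cite{C1,C2}. Their Gauss-Bonnet formulae amount to the
separation of the {\it integrated} anomaly in every even dimension, provided that
the boundary metric is {\it Einstein}, or that a submanifold is minimal in an
Einstein space. To our knowledge, no complete separation for a general metric
has been given above $d=8$.

This Letter gives the separation pointwise, for all even $d$ and all metrics,
together with the counterterm.\footnote{For $d\ge8$ some Weyl invariants are
themselves total derivatives \cite{CL,C1}. This is one reason to exhibit the
counterterm rather than to work modulo total derivatives.}
The general result is Eq.~(\ref{master}), and its form for Einstein gravity is
Eq.~(\ref{einstein}). Neither Alexakis' theorem nor a classification of invariants
is needed. Since the field equations are not needed either, we also obtain the
decomposition (\ref{Qdec}) of the extrinsic $Q$-curvature of a submanifold, which
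was conjectured in \cite{CGKTW} and proved there in dimensions two and four.
Two earlier ideas are combined. The first is that Chern-Simons AdS gravity has only
a type A anomaly \cite{BST}. We prove an off-shell version of this fact and use
it to subtract the type A part from any Lagrangian. The second is that products of
shifted Laplacians generate conformal invariants \cite{GJMS,GZ}. It was applied
to Lovelock scalars of even-dimensional spaces in \cite{C1,C2}, where the
invariants $I_k$ below were introduced. Here it is applied in the odd-dimensional
bulk.

We begin by recalling the setting of \cite{HS,G}. Put $d=2m$, set the AdS radius
$l$ to one, and write the bulk metric near the boundary $M$ as
\begin{equation}
\label{met}
G=\frac{dr^2+g_r}{r^2}\ ,\qquad g_r=g+r^2g_{(2)}+r^4g_{(4)}+\cdots\ ,\qquad
v=\sqrt{\frac{\det g_r}{\det g}}\ .
\end{equation}
Throughout, ``even'' means smooth up to $r=0$ and even in $r$, and $[f]_d$ is the
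coefficient of $r^d$ in $f$. For the moment $g_r$ is {\it any} even family of
metrics, and the Lagrangian $\cL$ is {\it any} even function with a constant
boundary value $\cL_0$. We take $M$ closed, oriented and Riemannian. The final
formulae are identities between local expressions, so they hold without these
restrictions. The action $\int_{r>\epsilon}\sqrt G\,\cL$ contains the divergence
$\ln(1/\epsilon)\int_M\sqrt g\,\cW_d$, where
\begin{equation}
\label{anom}
\cW_d=[\,v\cL\,]_d
\end{equation}
is the holographic anomaly.\footnote{Solutions of the Einstein equation also
contain a traceless term of order $r^d\ln r$ in $g_r$. Through order $r^d$ its
effect on $v$ and on curvature scalars is linear and free of boundary derivatives,
hence proportional to its trace. It can therefore be omitted.}

A Weyl transformation $g\to e^{2\tau\sigma}g$ leaves $G$ and $\cL$ fixed and
changes the coordinates in (\ref{met}). The new radial coordinate is $re^\omega$,
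where
\begin{equation}
2\partial_r\omega+r\left((\partial_r\omega)^2
+g_r^{\mu\nu}\partial_\mu\omega\,\partial_\nu\omega\right)=0\ ,\qquad
\omega|_{r=0}=\tau\sigma\ .
\end{equation}
This problem is non-characteristic. Its solution is even in $r$ and smooth in
$\tau$, and the new data are again even \cite{G}. Let $\delta_\sigma$ denote
$\partial_\tau$ at $\tau=0$. The linearized equation gives
$\delta_\sigma\omega=\sigma(x)$. Thus {\it the cutoff surface
$\Sigma_\epsilon=\{r=\epsilon\}$ moves with velocity $\sigma$ along its outward
unit normal} $n=-r\partial_r$. In particular the finite part of the action varies
by $\int\sqrt g\,\sigma\cW_d$. The expansion coefficients transform according to
\cite{ISTY}
\begin{equation}
\label{PBH}
\delta_\sigma g_r=\sigma(2-r\partial_r)g_r+\pounds_\xi g_r\ ,\qquad
\delta_\sigma\cL=-\sigma r\partial_r\cL+\xi^\mu\partial_\mu\cL\ ,
\end{equation}
with $\xi^\mu=\int_0^r r'g_{r'}^{\mu\nu}\partial_\nu\sigma\,dr'$.

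We call an expression {\it local} if it is a covariant polynomial in the curvature
$R$ of $g$, the Taylor coefficients of $g_r$ and $\cL$, and their covariant
derivatives. A derivative has weight 1, the curvature has weight 2, and a
coefficient of $r^{2k}$ has weight $2k$. A local scalar of weight $d$ can contain
$g_{(d)}$ only through its trace, and contains no higher coefficient.
If $C$ is the integral of such a scalar, we call
$g^{-1/2}\delta C/\delta\sigma$ a {\it trivial anomaly}. It is the divergence of a
local vector. Indeed, by (\ref{PBH}) the terms with undifferentiated $\sigma$ in
the variation of the integrand are those of a constant rescaling, and they cancel
at weight $d$. The remaining terms are integrated by parts. Equality up to a
trivial anomaly will be written $\simeq$.

The deviation of the bulk curvature from that of AdS is measured by
$F^{AB}{}_{CD}=R[G]^{AB}{}_{CD}+\delta^A_C\delta^B_D-\delta^A_D\delta^B_C$.
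The conformal transformation law of the Riemann tensor gives
\begin{equation}
\label{F}
F^{AB}{}_{CD}=r^2\left(R[\bar G]^{AB}{}_{CD}
+4\,\delta^{[A}_{[C}S^{B]}_{D]}\right)\ ,\qquad
S_{\mu\nu}=\frac{\partial_r (g_r)_{\mu\nu}}{2r}\ ,\quad S_{rA}=0\ ,
\end{equation}
where indices on the right are raised with $\bar G=dr^2+g_r$. For any
curvature-like tensor $T$ define the Lovelock scalars $E_0=1$ and
\begin{equation}
E_k(T)=\frac1{2^k}\,\delta^{B_1\cdots B_{2k}}_{A_1\cdots A_{2k}}\,
T^{A_1A_2}{}_{B_1B_2}\cdots T^{A_{2k-1}A_{2k}}{}_{B_{2k-1}B_{2k}}\ ,
\end{equation}
the generalized delta being the determinant of Kronecker deltas. Then $E_m(R)$ is
the Euler density of the boundary, with
$\int\sqrt g\,E_m(R)=(4\pi)^m m!\,\chi(M)$. By (\ref{F}), $r^{-2k}E_k(F)$ is even.

Our first task is to find the anomaly of an even function $f$ that vanishes on the
boundary. The Laplacian of $G$ is
$\Delta=(r\partial_r)^2+(rv'/v-d)\,r\partial_r+r^2\Delta_{g_r}$, with a prime for
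$\partial_r$. Hence
\begin{gather}
\label{step}
\bigl(\Delta+2j(d-2j)\bigr)\,(r^{2j}\phi)=r^{2j+2}D_j\phi\ ,\\
\label{Dj}
D_j\phi=\phi''+\frac{4j+1-d}{r}\,\phi'
+\frac{v'}{v}\Bigl(\phi'+\frac{2j}{r}\,\phi\Bigr)+\Delta_{g_r}\phi\ .
\end{gather}
Each $D_j$ maps even functions to even functions. Define polynomials $\Pi$ and $q$
by
\begin{equation}
\label{Pi}
\Pi=\prod_{j=1}^{m-1}\left(1+\frac{\Delta}{2j(d-2j)}\right)=1+\Delta\,q(\Delta)\ .
\end{equation}
Applying the factors in the order $j=1,2,\dots$ and using (\ref{step}), we see
that $\Pi f=O(r^d)$. So the limit
\begin{equation}
\label{B}
B(f)=\lim_{r\to0}r^{-d}\,\Pi f
\end{equation}
exists, and it is local of weight $d$ in the coefficients of $g_r$ and $f$.
The bulk scalar $\Pi f$ does not depend on the choice of $r$. Therefore
$B(f)\to e^{-d\sigma}B(f)$ under $g\to e^{2\sigma}g$, that is,
{\it $\sqrt g\,B(f)$ is a pointwise Weyl invariant}.

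The case $j=m$ of (\ref{step}) says that $\Delta$ maps even functions of order
$r^d$ to functions of order $r^{d+2}$. This has two consequences. First,
$B(\Delta f)=0$. Second, if $f=r^{2k}\phi$ with $1\le k\le m$, the factors with
$j\ge k$ already produce a function of order $r^d$, and the other factors do not
change its leading coefficient. Thus
\begin{equation}
\label{Bk}
B(r^{2k}\phi)=b_k\,D_{m-1}\cdots D_k\phi\big|_{r=0}\ ,\qquad
b_k=\frac{(k-1)!}{4^{m-k}(m-1)!\,(m-k)!}\ ,
\end{equation}
where the product of operators is empty for $k=m$. For $k>m$ the result is zero.

Now write $f=\Pi f-\Delta u$ with $u=q(\Delta)f$, so that
$[vf]_d=B(f)-[v\Delta u]_d$. Let $h$ be the induced metric on $\Sigma_\epsilon$,
for which $\sqrt h=\epsilon^{-d}v\sqrt g$. As the surface moves with normal
velocity $\sigma$, the divergence theorem gives
\begin{equation}
\delta_\sigma\int_{\Sigma_\epsilon}\sqrt h\;n^A\partial_Au
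=\int_{\Sigma_\epsilon}\sqrt h\;\sigma\,\Delta u\ .
\end{equation}
The integral on the left is $\epsilon^{-d}$ times a smooth function of
$(\epsilon,\tau)$, so $\delta_\sigma$ commutes with taking the coefficient of
$\epsilon^0$. We conclude that
\begin{equation}
\label{first}
[vf]_d=B(f)+\frac1{\sqrt g}\frac{\delta C_1(f)}{\delta\sigma}\ ,\qquad
C_1(f)=\int_M\sqrt g\,\bigl[\,v\,r\partial_r\,q(\Delta)f\,\bigr]_d\ .
\end{equation}

This argument does not apply to the constant $\cL_0$, since a factor with $j=0$
in (\ref{Pi}) would be singular. Our second task is therefore to find one
Lagrangian that equals 1 on the boundary and has a known anomaly for every metric
(\ref{met}). We shall show that the Chern-Simons combination
\begin{equation}
\label{Lam}
\Lambda=\sum_{k=0}^m\Bigl(-\frac14\Bigr)^k\frac{(m-k)!}{m!\,k!}\,E_k(F)
\end{equation}
has this property.

Take an oriented orthonormal coframe $(\theta=e^0,e^a)$, $a=1,\dots,d$, with
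Levi-Civita connection forms $\omega^{AB}$, and regard $F^{AB}$ as two-forms.
Put $K^a=\omega^{a0}$ and $H^a=F^{a0}$. Let $\rm D$ and $\Omega^{ab}$ be the
covariant exterior derivative and the curvature of the $SO(d)$ connection
$\omega^{ab}$. The structure equations, which are identities on the frame bundle,
read
\begin{equation}
\label{str}
\begin{gathered}
{\rm D}e^a=\theta\wedge K^a\ ,\qquad {\rm D}K^a=H^a+\theta\wedge e^a\ ,\qquad
{\rm D}\Omega^{ab}=0\ ,\\
F^{ab}=\Omega^{ab}+e^a\wedge e^b-K^a\wedge K^b\ .
\end{gathered}
\end{equation}
For $2j+p+s=d$ let $\br{\Omega^jK^pe^s}$ be the wedge product of the indicated
forms contracted with $\varepsilon_{a_1\cdots a_d}$, and extend the bracket
linearly. Exchanging two one-forms gives one sign from the wedge product and one
from $\varepsilon$. Inside the bracket $\Omega,K,e$ may therefore be treated as
commuting variables, with $F=\Omega+e^2-K^2$. A single factor $H$ will always be
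put in the first position. In the same way, for $2k+s=d+1$, let $\bbr{F^ke^s}$ be
the product of the forms $F^{AB}$ and $e^A$ contracted with
$\varepsilon_{A_0\cdots A_d}$, where
$\varepsilon_{0a_1\cdots a_d}=\varepsilon_{a_1\cdots a_d}$. It equals
$s!\,E_k(F)\,{\rm vol}_G$. For polynomials $\Phi(\Omega,K,e)$ and $L(F,e)$ of the
appropriate degrees we have
\begin{align}
\label{dPhi}
{\rm d}\br{\Phi}&=\theta\wedge\br{(K\partial_e+e\partial_K)\Phi}
+\br{H\,\partial_K\Phi}\ ,\\
\label{split}
\bbr{L}&=\theta\wedge\br{\partial_eL}-2\br{H\,\partial_FL}\ .
\end{align}
The first line follows from (\ref{str}). The second follows by placing the index
$0$ either on a factor $e$ or on a factor $F$.

We choose\footnote{$\br\Phi$ is a transgression form of the kind introduced by
Chern \cite{Ch}. Similar double integrals occur as boundary terms for
Chern-Simons gravity \cite{MOTZ}.}
\begin{equation}
\label{LPhi}
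L=\int_0^e(F-e^2+x^2)^m\,dx\ ,\qquad
\Phi=2m\int_0^e dx\int_K^x dy\;(\Omega+x^2-y^2)^{m-1}\ .
\end{equation}
Expanding $L$ and using $\int_0^1(1-t^2)^pdt=4^p(p!)^2/(2p+1)!$, one finds
\begin{equation}
\label{N}
\bbr{L}=N\Lambda\,{\rm vol}_G\ ,\qquad N=(-4)^m(m!)^2\ .
\end{equation}
Differentiating (\ref{LPhi}) and then setting $F=\Omega+e^2-K^2$ gives
\begin{equation}
\begin{gathered}
\partial_K\Phi=-2\,\partial_FL\ ,\qquad \partial_eL=F^m-2e\,\partial_FL\ ,\\
\partial_e\Phi=2m\int_K^e(\Omega+e^2-y^2)^{m-1}dy\ .
\end{gathered}
\end{equation}
The terms with $H$ thus cancel in the difference of (\ref{split}) and
(\ref{dPhi}), and what remains is $\theta\wedge\br{F^m-K\partial_e\Phi}$. Since
$F^m-\Omega^m=2m\int_K^e y\,(\Omega+e^2-y^2)^{m-1}dy$, we arrive at the exact
identity
\begin{equation}
\label{trans}
\begin{gathered}
N\Lambda\,{\rm vol}_G={\rm d}\br\Phi+\theta\wedge\br{\Omega^m+X}\ ,\\
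X=2m\int_K^e(y-K)(\Omega+e^2-y^2)^{m-1}dy\ .
\end{gathered}
\end{equation}

All terms in (\ref{trans}) are $SO(d)$ invariant, so they depend on the frame only
through the unit vector dual to $\theta$. Take this vector to be the normal of the
moving cutoff surface, and pull (\ref{trans}) back to the product of $M$ with an
interval of $\tau$. The surfaces need not be disjoint, so $\sigma$ may change sign.
At $\tau=0$ we have $\theta=\sigma\,{\rm d}\tau$, and Stokes' theorem gives
\begin{equation}
\label{var}
N\int_{\Sigma_\epsilon}\sqrt h\;\sigma\Lambda
=\delta_\sigma\int_{\Sigma_\epsilon}\br\Phi
+\int_{\Sigma_\epsilon}\sigma\,\br{\Omega^m+X}\ .
\end{equation}
On $\Sigma_\epsilon$ the form $\Omega$ is the intrinsic curvature of $h$, and
$K^a=K^a{}_be^b$ is the extrinsic curvature,
$K^\mu{}_\nu=\delta^\mu_\nu-\epsilon^2S^\mu{}_\nu$. The Euler form is scale
invariant, so $\br{\Omega^m}$ tends to $E_m(R)\,{\rm vol}_g$ as $\epsilon\to0$.
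As forms on $M$,
\begin{equation}
e,\ K=O(\epsilon^{-1})\ ,\qquad e-K=O(\epsilon)\ ,\qquad\Omega=O(1)\ .
\end{equation}
The substitution $y=K+t(e-K)$ then shows that
\begin{equation}
X=2m\,(e-K)^2\int_0^1t\,\bigl(\Omega+(1-t)(e-K)(e+y)\bigr)^{m-1}dt=O(\epsilon^2)\ .
\end{equation}
Taking the coefficient of $\epsilon^0$ in (\ref{var}), as before, we obtain
\begin{equation}
\label{second}
N\,[v\Lambda]_d=E_m(R)+\frac1{\sqrt g}\frac{\delta C_0}{\delta\sigma}\ ,\qquad
C_0=\int_M\sqrt g\,[\,v\varphi\,]_d\ ,
\end{equation}
where $\br\Phi=\varphi\,{\rm vol}_h$ on the surfaces of constant $r$. Explicitly,
each monomial $\Omega^jK^pe^s$ of $\Phi$ contributes to $\varphi$ the term
\begin{equation}
\frac{s!}{2^j}\,\delta^{\nu_1\cdots\nu_{2j+p}}_{\mu_1\cdots\mu_{2j+p}}\,
R[h]^{\mu_1\mu_2}{}_{\nu_1\nu_2}\cdots
R[h]^{\mu_{2j-1}\mu_{2j}}{}_{\nu_{2j-1}\nu_{2j}}\,
K^{\mu_{2j+1}}{}_{\nu_{2j+1}}\cdots K^{\mu_{2j+p}}{}_{\nu_{2j+p}}\ .
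\end{equation}
This is a polynomial in $r^2R[g_r]$ and $r^2S$, so $[v\varphi]_d$ is local of
weight $d$.

The two results can now be combined. The function $\cL-\cL_0\Lambda$ is even and
vanishes on the boundary. Adding (\ref{first}) for this function to $\cL_0/N$
times (\ref{second}), we find the anomaly in every even dimension:
\begin{equation}
\label{master}
\boxed{\ \cW_d=\frac{\cL_0}{N}\,E_m(R)+B(\cL-\cL_0\Lambda)
+\frac1{\sqrt g}\frac{\delta}{\delta\sigma}
\Bigl(\frac{\cL_0}{N}\,C_0+C_1(\cL-\cL_0\Lambda)\Bigr)\ }
\end{equation}
No field equation has been used. Suppose now that $\cL$ is built from $G$, and that
covariant field equations fix $g_{(2)},\dots,g_{(d-2)}$ and ${\rm tr}\,g_{(d)}$ as
local expressions in $g$. The transformed data (\ref{PBH}) solve the same equations
with the rescaled boundary metric, so $\delta_\sigma$ becomes the ordinary Weyl
variation. The three terms of (\ref{master}) are then local expressions in $g$
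alone. They are the type A anomaly, the type B anomaly and the trivial anomaly.

The basic case is $\cL=1$. Define
\begin{equation}
\label{Ik}
I_k=D_{m-1}\cdots D_k\bigl(r^{-2k}E_k(F)\bigr)\Big|_{r=0}\ ,\qquad
U=\sum_{k=1}^m(-1)^{m-k}\,\frac mk\,I_k\ .
\end{equation}
By (\ref{Bk}), $I_k=B(E_k(F))/b_k$, so each $\sqrt g\,I_k$ is Weyl invariant.
The product of $N$, $b_k$ and the $k$-th coefficient in (\ref{Lam}) is
$(-1)^{m-k}m/k$. Hence $N B(\Lambda-1)=U$, and (\ref{master}) becomes
\begin{equation}
\label{vol}
N\,[v]_d\simeq E_m(R)-U\ .
\end{equation}
The $I_k$ have a compact expression in terms of the cone metric
$\widetilde G=-dz^2+z^2G$. With $z=rt$ and $\rho=-r^2/2$ it takes the ambient form
$2\rho\,dt^2+2t\,dt\,d\rho+t^2g_r$ of \cite{FG}, which is regular at $\rho=0$.
Its curvature $\tR^{AB}{}_{CD}$ equals $z^{-2}F^{AB}{}_{CD}$ and has no components
along $z$. Its Laplacian satisfies
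$\tD(z^{-2j}f)=z^{-2j-2}(\Delta+2j(d-2j))f$. Comparison with (\ref{step}) gives
\begin{equation}
\label{amb}
I_k=\tD^{\,m-k}E_k(\tR)\ ,
\end{equation}
where, here and below, ambient scalars are evaluated at $t=1$, $\rho=0$.

Let us apply this to Einstein gravity, $\cL=-(R[G]+d(d-1))/2\kappa^2$. By
\cite{FG}, for every $g$ there is an even metric (\ref{met}) for which
${\rm Ric}[G]+d\,G$ has norm $O(r^d)$ and trace $O(r^{d+2})$. These conditions fix
$g_{(2)},\dots,g_{(d-2)}$ and ${\rm tr}\,g_{(d)}$ as local expressions in $g$, and
$\widetilde G$ is then the Fefferman-Graham ambient metric. The trace just
mentioned is $E_1(F)$. Hence $I_1=0$ and $\cL=d/\kappa^2+O(r^{d+2})$.
Restoring $l$, we get for an arbitrary boundary metric
\begin{equation}
\label{einstein}
\boxed{\ \kappa^2\cW_d\simeq\frac{d\;l^{d-1}}{(-4)^m(m!)^2}
\left[E_m(R)-\sum_{k=2}^m\frac mk\,(-\tD)^{m-k}E_k(\tR)\right]\ }
\end{equation}
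with the counterterm given in (\ref{master}). For $d\ge4$ one has $g_{(2)}=-P$,
where $P_{\mu\nu}=(R_{\mu\nu}-Jg_{\mu\nu})/(d-2)$ and $J=R/(2d-2)$. Then (\ref{F})
shows that $r^{-2}F$ tends to the boundary Weyl tensor $W$, so the term $k=m$ of
the sum is $E_m(W)$. Terms of $E_k(F)$, $k\ge2$, that contain a trace of $F$ are
$O(r^{d+2})$ and may be dropped. In particular $E_2(\tR)$ may be replaced by
$|\tR|^2=\tR_{ABCD}\tR^{ABCD}$.

The known low-dimensional results provide checks. In four dimensions
(\ref{einstein}) reads
\begin{equation}
\kappa^2\cW_4\simeq\frac{l^3}{16}\bigl(E_2(R)-|W|^2\bigr)
=l^3\Bigl(\frac1{24}R^2-\frac18R_{\mu\nu}R^{\mu\nu}\Bigr)\ ,
\end{equation}
which is the anomaly of \cite{HS} in the normalization of \cite{NOO}.
In six dimensions it reads
\begin{equation}
\label{six}
\kappa^2\cW_6\simeq-\frac{l^5}{384}
\Bigl(E_3(R)-E_3(W)+\frac32\,\tD|\tR|^2\Bigr)\ .
\end{equation}
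We test (\ref{six}) on the terms with derivatives of the Ricci tensor, which are
invisible on Einstein boundaries. Write $r^{-4}|F|^2=|W|^2+r^2\phi_2+\cdots$.
Then (\ref{Dj}) gives $I_2=8\phi_2+(\nabla^2-4J)|W|^2$. Let
$C_{\mu\nu\lambda}=\nabla_\lambda P_{\mu\nu}-\nabla_\nu P_{\mu\lambda}$ be the
Cotton tensor. Modulo total derivatives and cubic terms, (\ref{F}) and the Bianchi
identity give
\[
\phi_2=4W^{\mu\nu\kappa\lambda}\nabla_\mu\nabla_\kappa P_{\nu\lambda}+4|C|^2
=-6|C|^2+4|C|^2\ .
\]
To the same accuracy $I_2=-16|C|^2$, and
\begin{equation}
\kappa^2\cW_6=\frac{l^5}{16}|C|^2
=l^5\Bigl(\frac1{128}\nabla_\lambda R_{\mu\nu}\nabla^\lambda R^{\mu\nu}
-\frac3{1280}\nabla_\lambda R\,\nabla^\lambda R\Bigr)\ .
\end{equation}
After integration by parts these are the derivative terms of \cite{HS,NOO}.

Higher dimensions require no further work. For AdS$_9$ and AdS$_{11}$ we have
\begin{align}
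\label{eight}
\kappa^2\cW_8&\simeq\frac{l^7}{18432}\Bigl(E_4(R)-E_4(W)
+\frac43\,\tD E_3(\tR)-2\,\tD^2|\tR|^2\Bigr)\ ,\\
\label{ten}
\kappa^2\cW_{10}&\simeq-\frac{l^9}{1474560}\Bigl(E_5(R)-E_5(W)
+\frac54\,\tD E_4(\tR)\nonumber\\
&\hspace{4cm}-\frac53\,\tD^2E_3(\tR)+\frac52\,\tD^3|\tR|^2\Bigr)\ .
\end{align}

Every coefficient of (\ref{einstein}) can be compared with the literature on an
Einstein boundary, $R_{\mu\nu}=2\lambda(d-1)g_{\mu\nu}$. There
$g_r=(1-\lambda r^2/2)^2g$ is an exact solution, so $v=(1-\lambda r^2/2)^d$ and
$N[v]_d=d!\,(2\lambda)^m$. The integral of (\ref{vol}) is
\begin{equation}
(4\pi)^mm!\,\chi(M)=d!\,(2\lambda)^m\,{\rm Vol}(M)+\int_M\sqrt g\;U\ .
\end{equation}
This is Theorem~1.2 of \cite{C1}, in whose notation $E_k=2^kk!\,{\rm Pf}_k$.

The simplest such boundary is the sphere, or de Sitter space, of radius $a$.
Here $F=0$, and the trivial anomaly vanishes because there is no invariant vector.
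Only $E_m(R)=d!/a^d$ survives:
\begin{equation}
\label{dS}
\kappa^2\cW_d=\frac{d}{(-4)^m}\binom{d}{m}\frac{l^{d-1}}{a^d}\ .
\end{equation}
For $a=l$ and $d=4,6,8$ this gives $l\kappa^2\cW_d=3/2$, $-15/8$ and $35/16$.
The first two numbers also follow from the formulae in \cite{NOO}. The third
differs from the value $-62069/1296$ given there. Since (\ref{dS}) can be read off
directly from the exact volume factor $v$ above, that value should be replaced by
$35/16$.

We turn to higher-derivative gravity. Let $\cL$ be a smooth parity-even scalar
function of the bulk curvature and finitely many of its covariant derivatives.
By (\ref{F}), the orthonormal components of $F$ and of its covariant derivatives
are smooth and vanish at $r=0$, and $r\to-r$ is an isometry. So $\cL$ is even,
$\cL_0$ is its value on AdS, and (\ref{master}) applies at finite coupling to every
solution of the form (\ref{met}). Its first term reproduces the type A coefficient
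of \cite{ISTY}, and its second term is the corresponding universal formula for
type B. If $\cL$ contains no derivatives of the curvature, let $\cL^{(k)}(F)$ be
the part of degree $k$ in its Taylor expansion about $F=0$. Then (\ref{Bk}) gives
\begin{equation}
\label{hd}
\cW_d\simeq\frac{\cL_0}{N}\bigl(E_m(R)-U\bigr)
+\sum_{k=1}^mb_k\,\tD^{\,m-k}\cL^{(k)}(\tR)\ ,
\end{equation}
where $\widetilde G$ is now the cone over the solution of the theory in question.
The linear term is $\cL^{(1)}=\beta E_1(F)$ for some constant $\beta$, and the
field equation for the AdS vacuum is $\cL_0=-2d\beta$ (see \cite{CL}).
As $\Lambda=1-E_1(F)/2d+\cdots$, the two terms with $k=1$ in (\ref{hd}) cancel.
The type B part thus needs the solution only through $g_{(d-2)}$.

The last application concerns $Q$-curvature. For any even metric (\ref{met}) it is
defined \cite{GZ,FGQ} by solving
\begin{equation}
\label{Qdef}
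\Delta\Bigl(\ln r+A-\frac dN\,Q\;r^d\ln r\Bigr)=-d+o(r^d)\ ,
\end{equation}
where $A$ is even and vanishes at $r=0$. Put $f=rv'/v$. Since $\Delta\ln r=f-d$
and $\Delta(Q\,r^d\ln r)=d\,Q\,r^d+o(r^d)$, this equation says that
$f+\Delta A=(d^2/N)\,Q\,r^d+O(r^{d+2})$. As $B(\Delta A)=0$, we get
$B(f)=d^2Q/N$. On the other hand $[vf]_d=d\,[v]_d$. Eqs.~(\ref{first}) and
(\ref{vol}) now give
\begin{equation}
\label{Qdec}
2Q=\frac1m\,E_m(R)-\sum_{k=1}^m\frac1k\,(-\tD)^{m-k}E_k(\tR)+\nabla_\mu V^\mu\ ,
\end{equation}
with a local vector $V^\mu$. For an Einstein bulk this is an explicit Deser-Schwimmer
decomposition of Branson's $Q$-curvature in every even dimension.

Now let $M$ be any $d$-dimensional submanifold of a Riemannian manifold $M'$ of
higher dimension. We use the following facts from \cite{CGK} (Section~3 and the
proof of Theorem~1.1), which build on \cite{GW}. In the Einstein bulk associated
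with $M'$, the submanifold $M$ bounds an even, asymptotically minimal submanifold
$Y$ of dimension $d+1$. It is unique modulo $O(r^{d+2})$, and to this order it
depends only on the conformal class of $M'$. The metric induced on $Y$ can be put
in the even form (\ref{met}), and its coefficients through $g_{(d)}$ are local
expressions in the geometry of $M\subset M'$. The extrinsic $Q$-curvature of $M$ is
the $Q$-curvature of this metric.

The metric on $Y$ is not Einstein in general, but (\ref{Qdec}) was derived without
that assumption. By the facts just quoted, $I_k$ and $V^\mu$ are local submanifold
quantities, and $\sqrt g\,I_k$ is invariant under Weyl transformations of $M'$.
Hence {\it in every even dimension and every codimension, the extrinsic
$Q$-curvature is the sum of a multiple of the Euler density, the pointwise
conformal invariant $-U/d$ and a tangential divergence}. This is the case $I=Q$ of
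Conjecture~1.1 of \cite{CGKTW}, which is the hypothesis of the main theorem of that
paper.\footnote{The formula for the renormalized area that motivated this
hypothesis has since been obtained in \cite{C2}, by a method that avoids the
decomposition.}
As a check take $d=2$. The Gauss equation gives $I_1=2W_{1212}-|\mathring{II}|^2$,
where $W_{1212}$ is the tangential component of the Weyl tensor of $M'$ and
$\mathring{II}$ is the traceless second fundamental form. So
$Q=\frac12R+\frac12|\mathring{II}|^2-W_{1212}$ up to a divergence, in agreement
with \cite{CGKTW}. For general $d$, Eq.~(\ref{vol}) shows that the coefficient of
$\ln(1/\epsilon)$ in the area of $Y$, the integrated Graham-Witten anomaly
\cite{GW}, is
\begin{equation}
\frac{(-\pi)^m}{m!}\,\chi(M)-\frac1N\int_M\sqrt g\;U\ .
\end{equation}
In codimension two this determines the logarithmic term of the holographic
entanglement entropy \cite{RT} for an arbitrary smooth entangling surface.

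Some questions remain open. The invariants $I_k$ are specified by the finite
formula (\ref{Ik}) in terms of the expansion (\ref{met}). We have not expanded them
in a basis of boundary curvature monomials, and in a higher-derivative theory that
step requires solving the field equations through order $r^{d-2}$. Also, the
conjecture of \cite{CGKTW} concerns all conformally invariant integrals over
submanifolds, whereas our argument reaches those that arise as logarithmic
divergences of bulk integrals. If every such invariant could be shown to arise in
this way, up to a divergence, Eq.~(\ref{master}) would settle the full conjecture.

\end{document}
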